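\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Int}{\mathrm{int}\,}
\numberwithin{equation}{section}
\begin{document}
\title{Uniformly positive isotropic curvature without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper deals with the topology of complete noncompact manifolds whose isotropic curvature has a positive lower bound, when nothing else is assumed. We show that the connected sum classification, known in the compact case, fails even for contractible manifolds: in every dimension $n\ge4$ such metrics exist on continuum many contractible manifolds, no two of them homeomorphic (Theorem 4.2). This follows from a general existence theorem: any tame one-dimensional compact set can be removed from any closed manifold of positive isotropic curvature (Theorem 3.1). In dimension four we prove the converse for simply connected manifolds which either have finite topological type (Theorem 5.1) or are conformally flat (Theorem 6.1), and so obtain a classification in both cases. We do not obtain (1) a converse in general, or (2) the diffeomorphism type in Theorem 5.1, where a homotopy sphere summand is not excluded.

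Positive isotropic curvature was introduced by Micallef and Moore [M-M], who proved that a closed simply connected manifold with such a metric is homeomorphic to a sphere. The decomposition of closed manifolds into spherical pieces comes from Ricci flow with surgery; see [H], [C-Z], [C-T-Z] for $n=4$, and [B], [B-T] for higher dimensions. Huang [Hu 1,2] extended it to open manifolds of bounded geometry, for $n=4$ and $n\ge12$. In the parallel theory of scalar curvature on three-manifolds, bounded geometry is known to be unnecessary [G], [W]. The work closest to ours is that of Chow and Wang [C-W], who disproved Gromov's width conjecture by explicit $O(2)\times O(n-1)$-invariant metrics on $\mathbb S^n$. Their metrics have a complete limit on $\mathbb S^{n-2}\times\mathbb R^2$, so the case of a round circle in the round sphere is implicit in their paper. Our construction needs no symmetry and loses arbitrarily little of the curvature bound, and for this reason it can be repeated infinitely many times.

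\section*{Notation and terminology}

Manifolds are smooth, and $n\ge4$. For an orthonormal frame $e=(e_1,\dots,e_4)$ the isotropic curvature is
$$K_g(e)=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234};$$
on the unit sphere it equals $4$. Inequalities involving $K_g$ are meant for all frames at all points. A metric is \emph{uniformly PIC} if $K_g\ge\s$ for some constant $\s>0$.

A \emph{graph} is a nonempty finite union of smooth compact embedded arcs, which meet only at their endpoints and have distinct directions there.

A \emph{handlebody} is a compact $n$-dimensional submanifold, possibly disconnected, made of $0$-handles and $1$-handles. It is a regular neighborhood of a graph, its \emph{core}; for a ball we take an arc as the core. A handlebody can be moved into any neighborhood of its core by a diffeomorphism supported in any given neighborhood of the handlebody.

A \emph{tame curve} is a set $X=\bigcap_{i\ge1}H_i$, where the $H_i$ are handlebodies and $H_{i+1}\subset\Int H_i$. Graphs, finite sets and the standard solenoids are examples.

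The letters $c,C$ denote positive constants, which may change from line to line.

\section{Sums of conformal factors}

\par{\bf 1.1} Let $\tilde g=w^{-2}g$, let $e$ be a $g$-orthonormal frame spanning a four-plane $\Pi$, and let $\tilde e=we$. The formula for the conformal change of the curvature tensor gives
\begin{equation}
K_{\tilde g}(\tilde e)=w^2K_g(e)+2w\,\tr_\Pi\nabla^2w-4|\nabla w|^2 .
\end{equation}
Substituting $w=1/u$, and writing $\nabla^\perp u$ for the component of $\nabla u$ orthogonal to $\Pi$, we get
\begin{equation}
u^3K_{u^2g}(\tilde e)=Lu,\qquad Lu:=K_g(e)u-2\,\tr_\Pi\nabla^2u-4\frac{|\nabla^\perp u|^2}{u}.
\end{equation}
Thus $K_{u^2g}\ge\s$ means that $Lu\ge\s u^3$ for every frame.

\par{\bf 1.2} For $n>4$ the operator $L$ is not linear. It is, however, homogeneous of degree one and superadditive on positive functions:
\begin{equation}
L(u+v)\ge Lu+Lv,\qquad L\Big(\int u_z\,dm(z)\Big)\ge\int Lu_z\,dm(z),
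\end{equation}
whenever $m$ is a positive measure and one can differentiate twice under the integral. Indeed, the first two terms of $L$ are linear, and for the third the Cauchy--Schwarz inequality gives
$$\Big|\int\nabla^\perp u_z\,dm\Big|^2\le\int u_z\,dm\cdot\int\frac{|\nabla^\perp u_z|^2}{u_z}\,dm .$$

We apply this to the conformal factors of small round spheres. Superpositions of such factors are familiar from the singular Yamabe problem, see [S], and [Pa] for singular sets of the critical dimension. Compare also the metrics of Nayatani [N].

\par{\bf 1.3} Let $(N,g)$ be closed. Put $q(x,y)=\chi(\dist^2(x,y))$, where $\chi$ is smooth and nondecreasing, equals the identity near zero, and becomes constant before the square of the injectivity radius. Then $q$ is smooth and comparable to $\dist^2$. Its derivatives in $x$ satisfy
$$|\nabla^2q-2g|\le Cq,\qquad \big||\nabla q|^2-4q\big|\le Cq^2 .$$
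For $0<s\le1$ and $y\in N$ let
$$k=k_{s,y}(x)=\frac1{s^2+q(x,y)} .$$
With $w=s^2+q$, the right hand side of (1.1) is at least $16w-16q-Cw^2=16s^2-Cw^2$. Hence
\begin{equation}
Lk\ge16s^2k^3-Ck,
\end{equation}
where $C$ does not depend on $s$ or $y$.

\section{Stretching a neighborhood of a graph}

\par{\bf 2.1 Proposition.} {\it Let $(N,g)$ be a closed connected manifold with $K_g>\s>0$, let $G\subset N$ be a graph, and let $V$ be an open neighborhood of $G$. Given an integer $m\ge0$ and numbers $\delta>0$, $A<\infty$, there is a smooth function $u\ge1$ on $N$ such that
\par (a) $K_{u^2g}>\s$;
\par (b) $u$ is $\delta$-close to $1$ in $C^m(N\setminus V)$;
\par (c) every path from $N\setminus V$ to $G$ has length at least $A$ in the metric $u^2g$.}

\par{\it Proof.} Let $\mu$ be the length measure on $G$. Then $\mu(B(x,r))\le Cr$ for all $x$ and $r$, and $\mu(B(y,r))\ge cr$ for $y\in G$ and $r\le1$. Put $s_0=\exp(-1)$, and let $\nu$ be the probability measure $ds/(s\log^2s)$ on $(0,s_0)$, so that $\nu((0,s))=1/|\log s|$. For $0<\tau<1/100$ define
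$$U(x)=\int_\tau^{s_0}\!\!\int_Gk_{s,y}(x)\,d\mu(y)\,d\nu(s).$$
This is a smooth positive function on $N$. We take $u=1+\e U$, choosing first $\e$ and then $\tau$. All the constants below are independent of $\tau$. Write $d=\dist(x,G)$ and $D=\max(d,\tau)$, and let $y_0\in G$ be a point nearest to $x$.

\par{\bf Claim 1.} {\it If $D\ge1/10$ then $U\le C$. If $D<1/10$ then $U\le C/(D|\log D|)$.}

Indeed, for $s\ge\tau$ and $y\in G$ we have $D\le s+\dist(x,y)$, and therefore
$$k\le\frac{C}{(s+D)^2+\dist^2(x,y)} .$$
Summing over dyadic annuli about $x$, we get $\int k\,d\mu\le C/(s+D)$. This proves the first assertion. For the second, split the integral in $s$ at $\sqrt D$:
$$U\le\frac{C\,\nu((0,\sqrt D))}{D}+\frac C{\sqrt D}\le\frac{C}{D|\log D|}.$$

\par{\bf Claim 2.} {\it There are constants $c_1,C_1>0$ such that $LU\ge c_1U^3-C_1$.}

Indeed, (1.3) and (1.4) give
$$LU\ge16\iint s^2k^3\,d\mu\,d\nu-CU .$$
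Suppose $D<1/10$, and keep only those $s,y$ with $D\le s\le2D$ and $y\in B(y_0,D)$. For them $k\ge cD^{-2}$, and they form a set of measure at least $cD|\log D|^{-2}$. So the double integral is at least $cD^{-3}|\log D|^{-2}$, which by Claim 1 is at least $cU^3$. If $D\ge1/10$, then $U$ is bounded. In both cases $LU\ge cU^3-CU-C$, and the linear term can be absorbed by the other two.

\par{\bf Claim 3.} {\it If $\sqrt\tau\le d<1/10$ then $U\ge c/(d|\log d|)$.}

Indeed, for $d^2\le s\le d$ and $y\in B(y_0,d)$ we have $k\ge cd^{-2}$, and these $s,y$ form a set of measure at least $cd/|\log d|$.

\medskip
Now choose the parameters. By compactness, $K_g\ge\s+\eta$ for some $\eta>0$. There is a constant $B$ such that $\s(1+t)^3\le\s+\eta/2+Bt^3$ for all $t\ge0$. Take $\e$ so small that $\e C_1\le\eta/4$ and $B\e^2\le c_1$. Since $L1=K_g$, (1.3) and Claim 2 give
$$Lu\ge\s+\eta+\e c_1U^3-\e C_1\ge\s+\tfrac34\eta+B(\e U)^3\ge\s u^3+\tfrac14\eta .$$
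This proves (a) for every $\tau$.

For $x\notin V$ and $y\in G$ the derivatives of $k_{s,y}$ are bounded independently of $s$. So, after decreasing $\e$, (b) also holds for every $\tau$.

Finally, fix $r<1/10$ such that $V$ contains the $r$-neighborhood of $G$. By Claim 3, if $\sqrt\tau<r$, a path from $N\setminus V$ to $G$ has length at least
\begin{equation}
c\,\e\int_{\sqrt\tau}^{r}\frac{dt}{t|\log t|}.
\end{equation}
With $\e$ fixed, this tends to infinity as $\tau\to0$, and (c) follows.

\par{\bf 2.2} The same estimates hold on $N\setminus G$ for $\tau=0$, and then (2.1) diverges. Thus $N\setminus G$ has a complete metric conformal to $g$ with $K\ge\s$.

One can also take for $G$ a small circle, and for $V$ its tubular neighborhood. The proposition then gives a conformal metric on $N$ with $K>\s$, in which the contractible loop $G$ does not bound in its open $A$-neighborhood. So the failure of the filling estimate, found in [C-W] on the sphere, occurs in every conformal class of positive isotropic curvature on a closed manifold.

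\section{Removing a tame curve}

\par{\bf 3.1 Theorem.} {\it Let $(N,g)$ be a closed connected manifold with $K_g>\s>0$, and let $X\subset N$ be a tame curve. Then $N\setminus X$ has a complete metric with $K\ge\s$. This metric is conformally diffeomorphic to an open subset of $(N,g)$.}

\par{\it Proof.} Let $X=\bigcap H_i$. We construct diffeomorphisms $\phi_i$ of $N$ and smooth functions $u_i$ on $N$, starting from $\phi_1=\mathrm{id}$ and $u_1=1$. With the notation $V_i=\phi_i(H_i)$ and $g_i=u_i^2g$, they will satisfy
\par (1) $K_{g_i}>\s$;
\par (2) $u_{i+1}\ge u_i$, and $u_{i+1}$ is $2^{-i}$-close to $u_i$ in $C^i(N\setminus\Int V_i)$, the norm being taken with respect to $g$;
\par (3) $\phi_{i+1}=\phi_i$ outside $\Int H_i$;
\par (4) the $g_{i+1}$-distance from $V_{i+1}$ to $N\setminus\Int V_i$ is at least $1$.

Suppose $\phi_i$ and $u_i$ are given, and let $G$ be the core of the handlebody $\phi_i(H_{i+1})\subset\Int V_i$. Apply Proposition 2.1 to the metric $g_i$ and the graph $G$, with $V=\Int V_i$, $A=2$, $m=i$ and a small enough $\delta$. This gives a function $u$, and $u_{i+1}=uu_i$ satisfies (1) and (2). Next choose a diffeomorphism $\psi$, supported in $\Int V_i$, which moves $\phi_i(H_{i+1})$ into the $1$-neighborhood of $G$ in the new metric $g_{i+1}$. Then $\phi_{i+1}=\psi\circ\phi_i$ satisfies (3) and (4).

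By (3), the $V_i$ are nested, and $\phi_j=\phi_i$ outside $H_i$ for all $j\ge i$. Hence the $\phi_i$ define a diffeomorphism of $N\setminus X$ onto $\Omega=N\setminus\bigcap V_i$. By (2), the $u_i$ converge smoothly on compact subsets of $\Omega$ to a function $u_\infty\ge1$. By (1), the metric $g_\infty=u_\infty^2g$ has $K\ge\s$.

Since $g_\infty\ge g_{i+1}$, each layer $V_i\setminus\Int V_{i+1}$ has width at least $1$ in $g_\infty$. The compact sets $N\setminus\Int V_i$ exhaust $\Omega$, so a path which leaves every compact subset of $\Omega$ crosses infinitely many layers. Therefore $g_\infty$ is complete.

\section{Contractible examples}

\par{\bf 4.1} Let $X=\bigcap H_i\subset\mathbb S^n$, with all $H_i$ connected, and let $M=\mathbb S^n\setminus X$. A graph has codimension at least three. So, by general position, removing a handlebody from the interior of a connected $n$-manifold leaves it connected and does not change its fundamental group. Passing to increasing unions, we get the first two of the following statements. The third is Alexander duality.
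\par (a) $M$ is simply connected.
\par (b) The open sets $E_i=\Int H_i\setminus X$ are connected and form a basis of neighborhoods of infinity in $M$. The inclusion induces an isomorphism $\pi_1(E_i)\to\pi_1(H_i)$.
\par (c) The reduced integral homology of $M$ vanishes except in degree $n-2$, where it is the direct limit of the groups $\mathrm H^1(H_i;\mathbb Z)$ under restriction.

\par{\bf 4.2 Theorem.} {\it For every $n\ge4$ there are continuum many pairwise non-homeomorphic contractible open $n$-manifolds, each carrying a complete, locally conformally flat, uniformly PIC metric. None of them can be exhausted by compact domains whose boundary components have finite fundamental groups. In particular, none is homeomorphic to $\mathbb R^n$, or to a locally finite connected sum of closed manifolds.}

\par{\it Proof.} We use variants of the acyclic curve of Case and Chamberlin [C-C]. Let $F$ be the free group on $a,b$, and let $S$ be any nonempty set of integers $\ge5$. The alternating groups $A_m$, $m\ge5$, are nonabelian simple quotients of $F$.

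For $i\ge1$, consider the finitely many normal subgroups $Q\subset F$ such that $F/Q\cong A_m$ for some $m$ with $5\le m\le i+4$. These are distinct normal subgroups with nonabelian simple quotients, so $F$ maps onto the product of all the $F/Q$, by Hall's lemma [Ha]. The product is perfect, so $[F,F]$ maps onto it too. Hence we can define an endomorphism $f_i$ of $F$ by choosing $f_i(a),f_i(b)\in[F,F]$ congruent to $a,b$ modulo those $Q$ for which $m\in S$, and to $1$ modulo the others. Then, for every epimorphism $\rho:F\to A_m$ with $5\le m\le i+4$,
\begin{equation}
\rho\circ f_i=\rho\ \ \text{if }m\in S,\qquad \rho\circ f_i\ \text{is trivial if }m\notin S .
\end{equation}

Let $H_1\subset\mathbb S^n$ be a regular neighborhood of a wedge of two circles. Given $H_i$ with $\pi_1(H_i)=F$, embed in its interior a wedge of two circles representing $f_i(a)$ and $f_i(b)$, and let $H_{i+1}$ be a thin regular neighborhood of this wedge. Then the inclusion $H_{i+1}\subset H_i$ induces $f_i$. Put $M_S=\mathbb S^n\setminus\bigcap H_i$.

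Theorem 3.1, applied to the round sphere, gives the required metric on $M_S$. Since $f_i(F)\subset[F,F]$, all the maps in 4.1(c) are zero. So $M_S$ is acyclic and simply connected, hence contractible.

\par{\bf Claim.} {\it The set $S$ is determined by the topology of $M_S$.}

Call $m\ge5$ persistent if some open neighborhood of infinity $E$ has a principal $A_m$-bundle whose restriction to every connected open neighborhood of infinity $E'\subset E$ is connected. Suppose $m\in S$. Take $E=E_m$, and the bundle given by an epimorphism $F\to A_m$. By (4.1) it is connected over every $E_j$ with $j\ge m$, and hence over every connected $E'$ containing such an $E_j$. So $m$ is persistent. Suppose $m\notin S$. Any $E$ contains some $E_i$ with $i\ge m$, and a bundle which is connected over $E_i$ is trivial over $E_{i+1}$, again by (4.1). So $m$ is not persistent, and the claim is proved.

It remains to exclude the exhaustions. Fix $i\in S$. By (4.1), the homomorphism $\pi_1(E_j)\to\pi_1(E_i)$ is nontrivial for all $j\ge i$. Suppose a compact connected domain contains $M_S\setminus E_i$ in its interior, and its boundary components have finite fundamental groups. Let $E\subset E_i$ be the closure of the unbounded component of its complement. Since $M_S$ is simply connected, $\partial E$ is connected, and by van Kampen's theorem $\pi_1(E)$ is normally generated by the image of $\pi_1(\partial E)$. A finite group maps trivially to the free group $\pi_1(E_i)$, so $\pi_1(E)\to\pi_1(E_i)$ is trivial. But $E$ contains some $E_j$, a contradiction.

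\section{Dimension four: finite topological type}

\par{\bf 5.1 Theorem.} {\it Let $M$ be the interior of a compact simply connected four-manifold $W$ with nonempty boundary. If $M$ has a complete uniformly PIC metric, then $M$ is diffeomorphic to the complement of a graph in a homotopy four-sphere, and homeomorphic to the complement of a graph in $\mathbb S^4$.}

The proof occupies the rest of this section. Let $K\ge\s>0$. For contractible $W$ a positive lower bound on the scalar curvature is already enough; this case is due to Chodosh, M\'aximo and Mukherjee [C-M-M], and in 5.2 and 5.4 we follow their combination of $\mu$-bubbles with gauge theory. Isotropic curvature is needed in 5.3.

\par{\bf 5.2 Lemma.} {\it Each component $Y$ of $\partial W$ is a connected sum of spherical space forms and copies of $\mathbb S^1\times\mathbb S^2$.}

\par{\it Proof.} Changing the sign of $e_4$, we see that $R_{1313}+R_{1414}+R_{2323}+R_{2424}\ge\s$. Adding these inequalities over the three splittings of a frame into pairs, we get $R\ge3\s$ for the scalar curvature.

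Write $M$ as the union of a compact core and a collar $\partial W\times(0,\infty)$, and put $\alpha=\sqrt\s$. By completeness there is a smooth function $r$ on $M$, tending to $+\infty$ at infinity, such that $|\nabla r|\le1$, $r<-\pi/\alpha$ on the core, and $\pm\pi/\alpha$ are regular values. On the band $\{|r|<\pi/\alpha\}$ put $h=-\alpha\tan(\alpha r/2)$. Then $h^2-2|\nabla h|\ge-\s$.

We use the existence theorem for $\mu$-bubbles [G], [Z], [C-L]: in a compact band of dimension at most seven, if $h$ tends to $+\infty$ at the inner boundary and to $-\infty$ at the outer one, then among hypersurfaces separating the two boundaries there is a smooth closed one, $\Sigma$, in the interior, which minimizes area minus the integral of $h$ over the enclosed region (taken relative to a fixed such region). The second variation formula and the Gauss equation give, for every smooth $f$,
$$\int_\Sigma\big(2|\nabla f|^2+R_\Sigma f^2\big)\ge\int_\Sigma\big(R+h^2-2|\nabla h|\big)f^2\ge2\s\int_\Sigma f^2 .$$
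In particular, the first eigenvalue of $-4\triangle+R_\Sigma$ is positive on every component of $\Sigma$. A closed oriented three-manifold with this property is a connected sum of spherical space forms and copies of $\mathbb S^1\times\mathbb S^2$, by [P 1, 8.2(a)].

The part of $\Sigma$ lying in $Y\times(0,\infty)$ is homologous to $Y$, so one of its components, $\Sigma'$, projects to $Y$ with nonzero degree. The group $\pi_1(\Sigma')$ is a free product of finite and infinite cyclic groups, and has no rational homology in degree three. Hence $\Sigma'$ has no map of nonzero degree to an aspherical manifold, and $Y$ has no aspherical prime summand. The remaining prime summands are $\mathbb S^1\times\mathbb S^2$ and manifolds with finite fundamental group, and the latter are spherical by [P 1,2].

\par{\bf 5.3 Lemma.} {\it The map $\mathrm H_2(\partial W;\mathbb Z)\to\mathrm H_2(W;\mathbb Z)$ is onto, and $\mathrm H_1(\partial W;\mathbb Z)$ is torsion free.}

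\par{\it Proof.} In dimension four, $K\ge\s$ implies that the curvature term of the Weitzenb\"ock formula on two-forms is at least $\s$; see [M-W] and [C-W, Lemma 2.1]. So for a closed and coclosed two-form $\omega$ and a compactly supported function $f$ we have
$$\s\int f^2|\omega|^2\le\int|\nabla f|^2|\omega|^2 .$$
By completeness, such a form vanishes if it is in $L^2$.

Let $\beta,\beta'$ be closed two-forms with compact support. Since $\beta$ is orthogonal to $d^*\xi$ for every compactly supported $\xi$, the Kodaira decomposition shows that $\beta$ is an $L^2$-limit of forms $d\gamma_j$, with $\gamma_j$ compactly supported. Hence $\int\beta\wedge\beta'=0$. Thus the intersection form of $W$ is zero.

As $W$ is simply connected, $\mathrm H_2(W,\partial W)\cong\mathrm H^2(W)\cong\mathrm{Hom}(\mathrm H_2(W),\mathbb Z)$ is free. The map $\mathrm H_2(W)\to\mathrm H_2(W,\partial W)$ is given by the intersection form, so it vanishes. The exact sequence of the pair now gives the surjectivity, and an isomorphism $\mathrm H_2(W,\partial W)\cong\mathrm H_1(\partial W)$.

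\par{\bf 5.4 Lemma.} {\it Let $P$ be the Poincar\'e homology sphere. If the connected sum of $p$ copies of $P$ and $p'$ copies of $-P$ bounds a compact contractible four-manifold $Z$, then $p=p'=0$.}

\par{\it Proof.} The product of punctured $P$ with an interval is a homology ball with boundary $P\,\#-\!P$, and its fundamental group is generated by that of its boundary. If $\partial Z=Y_0\,\#\,P\,\#-\!P$, form the boundary connected sum of this ball with $Y_0\times[0,1]$. This is a homology cobordism from $\partial Z$ to $Y_0$, whose fundamental group is generated by $\pi_1(\partial Z)$. Attaching it to $Z$, we get a contractible manifold with boundary $Y_0$. So pairs $P,-P$ can be cancelled.

If $p\ne p'$, we arrive, up to orientation, at a contractible manifold bounded by a connected sum of $l\ge1$ copies of $P$. Gluing in the boundary sum of $l$ copies of the $E_8$ plumbing, we get a closed simply connected smooth four-manifold with a definite even intersection form of positive rank. This is impossible, since by Donaldson's theorem [D] such a definite form is diagonalizable over $\mathbb Z$.

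If $p=p'>0$, we arrive at a contractible smooth manifold bounded by $P\,\#-\!P$. There is no such manifold, by Taubes [T, Proposition 1.7].

\par{\bf 5.5} {\it Proof of the theorem.} The only nontrivial spherical space form with trivial first homology is $P$. So by 5.2 and 5.3 the nontrivial prime summands of $\partial W$ are $\mathbb S^1\times\mathbb S^2$ and $\pm P$. Attach a $3$-handle to $W$ along a nonseparating sphere in each $\mathbb S^1\times\mathbb S^2$ summand, and call the result $W'$. These spheres generate $\mathrm H_2(\partial W)$, and hence, by 5.3, $\mathrm H_2(W)$. Thus $W'$ is simply connected, $\mathrm H_2(W')=0$, and each component of $\partial W'$ is $\mathbb S^3$ or a connected sum of copies of $\pm P$.

Join one boundary component of $W'$ to each of the others by disjoint arcs, and remove tubular neighborhoods of the arcs. The resulting manifold $Z$ is bounded by the connected sum of all the components of $\partial W'$. One recovers $W'$ from $Z$ by attaching $3$-handles along spheres which separate $\partial Z$, and this changes neither $\pi_1$ nor $\mathrm H_2$. Also $\mathrm H_3(Z)\cong\mathrm H^1(Z,\partial Z)=0$. So $Z$ is contractible, and by 5.4 there are no summands $\pm P$.

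Therefore $\partial W'$ consists of three-spheres. Capping them off, we get a closed simply connected manifold $\Theta$ with $\mathrm H_2(\Theta)=0$, that is, a homotopy sphere. It is obtained from $W$ by attaching $3$-handles and $4$-handles, and these, turned upside down, form a handlebody. If $G$ is its core, then $M$ is diffeomorphic to $\Theta\setminus G$.

Finally, move the $0$-handles into a coordinate ball. Their complement is simply connected, and in dimension four homotopic systems of arcs are isotopic, so the $1$-handles can be moved into the ball as well. Thus $M$ is the connected sum of $\Theta$ with the complement of a graph in $\mathbb S^4$. By Freedman's theorem [F], $\Theta$ is homeomorphic to $\mathbb S^4$, and the proof is complete.

\section{Dimension four: conformally flat metrics}

\par{\bf 6.1 Theorem.} {\it A noncompact simply connected four-manifold with a complete, locally conformally flat, uniformly PIC metric is diffeomorphic to the complement of a tame curve in $\mathbb S^4$.}

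\par{\it Proof.} We start from the Liouville theorem of Schoen and Yau [S-Y], in the general form completed in [L-U-Y] and [C-L]: a conformal map from a complete manifold of nonnegative scalar curvature to the sphere of the same dimension is injective, and the boundary of its image has zero Newtonian capacity. Apply it to the developing map. A compact set of zero capacity does not separate, so our manifold is $\mathbb S^4\setminus X$, where $X$ is compact and has zero capacity.

In stereographic coordinates $X\subset\mathbb R^4$, the metric is $u^2|dx|^2$, and (1.2) reads $-2\triangle u\ge\s u^3$ off $X$. A positive superharmonic function extends superharmonically across a set of zero capacity, and the Riesz measure of the extension is locally finite. Hence $u\in L^3_{\mathrm{loc}}(\mathbb R^4)$.

\par{\bf Claim.} {\it The two-dimensional Hausdorff measure of $X$ is zero.}

This is a weak form of the dimension estimate in [S-Y] and [M-Q]; here is a direct proof. Fix $r_0>\mathrm{diam}\,X$. A segment of length $r_0$ starting at $x\in X$ ends outside $X$, so by completeness the integral of $u$ along it is infinite. Averaging over directions, we get
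\begin{equation}
\int_{B(x,r_0)}u(y)|x-y|^{-3}\,dy=\infty\qquad\text{for every }x\in X .
\end{equation}
If the claim fails, Frostman's lemma gives a nonzero measure $m$ on $X$ with $m(B(y,r))\le r^2$ for all $y$ and $r$. Since $\int m(B(y,r))\,dy\le Cr^4$, the function $y\mapsto m(B(y,r))$ has $L^{3/2}$-norm at most $Cr^{10/3}$. Summing over $r=2^{-j}r_0$ with weights $r^{-3}$, we see that the compactly supported function
$$I(y)=\int_{B(y,r_0)}|x-y|^{-3}\,dm(x)$$
belongs to $L^{3/2}$. Then $\int uI<\infty$ by H\"older's inequality, which contradicts (6.1) and Fubini's theorem.

The rest is a standard general position argument, cf. [L-V]. By the claim, the projections of $X$ to the coordinate two-planes have zero area. So for each $\delta>0$ some translate of the cubical grid of mesh $\delta$ has its two-skeleton disjoint from $X$. Take the union of the closed cubes which meet $X$, remove a thin neighborhood of the two-skeleton, and round the corners. What is left is a union of four-balls glued along disjoint three-balls in their boundaries, that is, a handlebody. It contains $X$ in its interior and lies within distance $2\delta$ of $X$. Letting $\delta$ decrease fast enough, we get a nested sequence of handlebodies with intersection $X$.

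\par{\bf 6.2} Together with Theorem 3.1, the last two sections give the following classification of simply connected open four-manifolds.

{\it
\par (a) Those which admit a complete, locally conformally flat, uniformly PIC metric are, up to diffeomorphism, exactly the complements of tame curves in $\mathbb S^4$.
\par (b) Among interiors of compact manifolds, those which admit a complete uniformly PIC metric have exactly the homeomorphism types of the complements of graphs in $\mathbb S^4$.}

The only contractible homeomorphism type in (b) is $\mathbb R^4$, whereas by Theorem 4.2 there are continuum many in (a).

\section*{References}

\par [B] S.Brendle, Ricci flow with surgery on manifolds with positive isotropic curvature. Ann. of Math. 190 (2019), 465-559.
\par [B-T] S.Brendle, R.Tsiamis, Ricci flow on manifolds with positive isotropic curvature in all dimensions. arXiv:2610.02325.
\par [C-C] J.H.Case, R.E.Chamberlin, Characterizations of tree-like continua. Pacific J. Math. 10 (1960), 73-84.
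\par [C-T-Z] B.-L.Chen, S.-H.Tang, X.-P.Zhu, Complete classification of compact four-manifolds with positive isotropic curvature. J. Diff. Geom. 91 (2012), 41-80.
\par [C-Z] B.-L.Chen, X.-P.Zhu, Ricci flow with surgery on four-manifolds with positive isotropic curvature. J. Diff. Geom. 74 (2006), 177-264.
\par [C-L] O.Chodosh, C.Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature. Ann. of Math. 199 (2024), 707-740.
\par [C-M-M] O.Chodosh, D.M\'aximo, A.Mukherjee, Complete Riemannian 4-manifolds with uniformly positive scalar curvature. arXiv:2407.05574.
\par [C-W] T.-K.A.Chow, Y.Wang, Rigidity and flexibility under positive isotropic curvature. arXiv:2609.11702.
\par [D] S.K.Donaldson, An application of gauge theory to four-dimensional topology. J. Diff. Geom. 18 (1983), 279-315.
\par [F] M.H.Freedman, The topology of four-dimensional manifolds. J. Diff. Geom. 17 (1982), 357-453.
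\par [G] M.Gromov, Four lectures on scalar curvature. arXiv:1908.10612.
\par [Ha] P.Hall, The Eulerian functions of a group. Quart. J. Math. 7 (1936), 134-151.
\par [H] R.S.Hamilton, Four-manifolds with positive isotropic curvature. Comm. Anal. Geom. 5 (1997), 1-92.
\par [Hu 1] H.Huang, Ricci flow on open 4-manifolds with positive isotropic curvature. J. Geom. Anal. 23 (2013), 1213-1235.
\par [Hu 2] H.Huang, Open manifolds with uniformly positive isotropic curvature. Preprint, 2023.
\par [L-U-Y] M.Lesourd, R.Unger, S.-T.Yau, Positive scalar curvature on noncompact manifolds and the Liouville theorem. arXiv:2009.12618.
\par [L-V] J.Luukkainen, J.V\"ais\"al\"a, Elements of Lipschitz topology. Ann. Acad. Sci. Fenn. Ser. A I Math. 3 (1977), 85-122.
\par [M-Q] S.Ma, J.Qing, Linear potentials and applications in conformal geometry. Preprint, 2022.
\par [M-M] M.Micallef, J.D.Moore, Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes. Ann. of Math. 127 (1988), 199-227.
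\par [M-W] M.Micallef, M.Wang, Metrics with nonnegative isotropic curvature. Duke Math. J. 72 (1993), 649-672.
\par [N] S.Nayatani, Patterson-Sullivan measure and conformally flat metrics. Math. Z. 225 (1997), 115-131.
\par [Pa] F.Pacard, The Yamabe problem on subdomains of even-dimensional spheres. Topol. Methods Nonlinear Anal. 6 (1995), 137-150.
\par [P 1] G.Perelman, Ricci flow with surgery on three-manifolds. arXiv:math/0303109.
\par [P 2] G.Perelman, Finite extinction time for the solutions to the Ricci flow on certain three-manifolds. arXiv:math/0307245.
\par [S] R.Schoen, The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation. Comm. Pure Appl. Math. 41 (1988), 317-392.
\par [S-Y] R.Schoen, S.-T.Yau, Conformally flat manifolds, Kleinian groups and scalar curvature. Invent. Math. 92 (1988), 47-71.
\par [T] C.H.Taubes, Gauge theory on asymptotically periodic 4-manifolds. J. Diff. Geom. 25 (1987), 363-430.
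\par [W] J.Wang, Topology of 3-manifolds with uniformly positive scalar curvature. arXiv:2212.14383.
\par [Z] J.Zhu, Width estimate and doubly warped product. Trans. Amer. Math. Soc. 374 (2021), 1497-1511.

\end{document}
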